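\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\title[Cyclotomic integers by periodicity]{Categorifying cyclotomic integers for two primes: a short proof by periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sh}[1]{\langle #1 \rangle}

\begin{document}
\begin{abstract}
For distinct odd primes $n$ and $m$, Mirmohades obtained the cyclotomic integers of order $nm$ as the Grothendieck ring of a Verdier quotient of a stable category of bigraded modules.
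We give a short proof of this theorem, based on one four-term exact sequence and a count of generators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The program of Crane and Frenkel \cite{CF} calls for categorifications at roots of unity, and hence for monoidal categories whose Grothendieck rings are rings of cyclotomic integers.
For a root of prime order, such a category was given by Khovanov \cite{Kh}; the surrounding theory was developed by Qi \cite{Qi}.
Mirmohades \cite{M1} treated the order $nm$, for distinct odd primes $n$ and $m$, by dividing a stable category $\cT$ of bigraded modules by a sum $\cS$ of two ideals.
Laugwitz and Qi \cite{LQ} later treated arbitrary orders using a different, singly graded, category; see also \cite{M2}.
The subject of this paper is the theorem of \cite{M1}, which appears below as Theorem \ref{main}.

There are two things to prove.
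The first is that $\cS$ is a thick ideal.
As in \cite{M1}, we deduce this from the orthogonality of the two summands.
In \cite{M1}, orthogonality is obtained by constructing an adjoint of a restriction functor and factoring a given morphism through the unit, one degree at a time.
In \cite{LQ}, the ideals are defined by filtrations, and their orthogonality is the main work of Section 4 of that paper.
We observe instead that the double suspension translates the bigrading horizontally on one ideal and vertically on the other.
Repeated often enough, it therefore moves an object of the first ideal and an object of the second into disjoint sets of degrees, and then there are no morphisms between them.

The second is the computation of the Grothendieck ring.
In \cite{M1} it rests on two general propositions, about stable categories and about Verdier quotients, followed by a calculation with ideals in polynomial rings.
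A calculation with such ideals also enters \cite{LQ,M2}.
We avoid determining the relations.
An Euler characteristic maps $K_0(\cT/\cS)$ onto the cyclotomic ring, which is a free abelian group of rank $(n-1)(m-1)$, and $K_0(\cT/\cS)$ is spanned by that many elements.

The ingredients have familiar sources.
For a single differential, the fact that the double suspension is a degree shift is well known, see Iyama, Kato and Miyachi \cite[Section 2]{IKM}; Lemma \ref{periodicity} is a version of it for two differentials.
Euler characteristics with cyclotomic values underlie \cite{Kh}.
The construction of $\cT$ and $\cS$, and the passage from orthogonality to thickness, are due to Mirmohades.
What we add is the comparison of the two periodicities, together with the shorter route to the Grothendieck ring.
None of the lemmas of \cite{M1,M2,LQ} is assumed.

Besides the Krull--Schmidt theorem, we use only the following two foundational results, which are already needed to define $\cT/\cS$.
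For the first, see \cite[Chapter I, Section 2]{Ha} and \cite[Section 1]{Kh}; for the second, see \cite[Subsection 4.6]{Kr}.

\begin{theorem}[Happel, Khovanov]\label{stable}
Consider finite-dimensional (graded) modules over a finite-dimensional (graded) Hopf algebra.
Projective and injective modules coincide.
The stable category, obtained by killing the maps that factor through a projective, is triangulated, and its tensor product is exact in each variable.
The object $X[-1]$ is the kernel of any surjection from a projective onto $X$, and every short exact sequence gives a triangle.
Up to isomorphism, the triangles are the sequences
$$X \xrightarrow{\;f\;} Y \longrightarrow C_f \longrightarrow X[1], \qquad C_f = (Y \oplus F)/X,$$
where $f$ is a module map, $\iota : X \to F$ is an embedding into a projective, and $X$ is embedded in $Y \oplus F$ by $(f, -\iota)$.
\end{theorem}

\begin{theorem}[Verdier]\label{verdier}
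Let $\cS$ be a thick subcategory of a triangulated category $\cT$, that is, a full triangulated subcategory closed under direct summands.
The quotient $\cT/\cS$ has the objects of $\cT$, and its triangles are those isomorphic to images of triangles of $\cT$.
A morphism of $\cT$ becomes invertible in $\cT/\cS$ if and only if its cone lies in $\cS$.
Every morphism of $\cT/\cS$ has the form $s^{-1}f$, where $f$ and $s$ are morphisms of $\cT$ and $s$ becomes invertible.
\end{theorem}

A subcategory is an \emph{ideal} if it is closed under tensoring with arbitrary objects on either side.
When $\cS$ is a thick ideal, tensoring with an object preserves the morphisms with cone in $\cS$, so the tensor product passes to $\cT/\cS$.
The \emph{Grothendieck ring} $K_0$ of a triangulated monoidal category has an additive generator $[X]$ for each isomorphism class, a relation $[Z] = [Y] - [X]$ for each triangle $X \to Y \to Z \to X[1]$, and the product $[X][Y] = [X \otimes Y]$.

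\section{Complexes with Two Differentials}\label{complexes}

We recall the setting of \cite{M1}.
Fix distinct primes $n$ and $m$, and a field $\Bbbk$ containing primitive roots of unity $q_0$ and $q_1$ of orders $n$ and $m$.
No further condition is placed on the characteristic.
The Taft algebra $H_n$ has generators $k_0, d_0$, with
$$k_0^n = 1, \quad d_0^n = 0, \quad d_0 k_0 = q_0 k_0 d_0, \quad
\Delta k_0 = k_0 \otimes k_0, \quad \Delta d_0 = d_0 \otimes 1 + k_0 \otimes d_0.$$
Likewise $H_m$ has generators $k_1, d_1$ and parameter $q_1$.
Grade $H_n \otimes H_m$ by $\Z \times \Z$, placing $d_0$ in degree $(1,0)$, $d_1$ in degree $(0,1)$, and $k_0, k_1$ in degree $(0,0)$.

The category $H_n \! \otimes \! H_m \!-\!\mathrm{zmod}$ consists of the finite-dimensional graded modules $X = \bigoplus X^{a,b}$ for which $k_0$ and $k_1$ act on $X^{a,b}$ by $q_0^{-a}$ and $q_1^{-b}$.
Morphisms preserve degrees.
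This category is a direct summand of the category of all finite-dimensional graded modules, contains the unit, and is closed under tensor products.
So Theorem \ref{stable} applies to its stable category
$$\cT = H_n \! \otimes \! H_m \!-\!\underline{\mathrm{zmod}}.$$

The grading determines the action of $k_0$ and $k_1$.
Thus an object, from now on simply called a \emph{module}, is the same as a finite-dimensional bigraded module over
$$A = A_0 \otimes A_1, \qquad A_0 = \Bbbk[d_0]\big/(d_0^n), \qquad A_1 = \Bbbk[d_1]\big/(d_1^m).$$
Degrees add in a tensor product, and for $u \in X^{a,b}$ and $v \in Y$ we have
\begin{equation}\label{leibniz}
\begin{aligned}
d_0(u \otimes v) &= d_0 u \otimes v + q_0^{-a}\, u \otimes d_0 v, \\
d_1(u \otimes v) &= d_1 u \otimes v + q_1^{-b}\, u \otimes d_1 v.
\end{aligned}
\end{equation}
Write $X\sh{a,b}$ for $X$ with all degrees raised by $(a,b)$.
The scalars in \eqref{leibniz} depend only on the left factor, so $X \otimes (Y\sh{a,b}) = (X \otimes Y)\sh{a,b}$.
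The simple modules are the shifts $\Bbbk\sh{a,b}$ of the unit $\Bbbk$.
We also regard $A_0 = A/(d_1)$ and $A_1 = A/(d_0)$ as modules.
\emph{Free} will always mean free on a homogeneous basis.
Since $A$, $A_0$ and $A_1$ are local, their graded projective modules are exactly the free ones.

Let $P_i$ be the functor that forgets $d_i$, that is, restriction to the Hopf subalgebra generated by the other three generators.
It preserves short exact sequences, tensor products and projectives, so it induces an exact monoidal functor $\underline{P_i}$ of stable categories.
The objects which this functor sends to zero therefore form a thick ideal of $\cT$.
Explicitly,
$$\ker \underline{P_0} = \{\text{modules free over } A_1\}, \qquad
\ker \underline{P_1} = \{\text{modules free over } A_0\}.$$

\begin{definition}\label{sum}
The sum $\cS = \ker \underline{P_0} + \ker \underline{P_1}$ is the full subcategory of objects isomorphic in $\cT$ to some $X \oplus Y$ with $X \in \ker \underline{P_0}$ and $Y \in \ker \underline{P_1}$.
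\end{definition}

\section{Two Periodic Ideals}\label{ideals}

\begin{lemma}\label{periodicity}
For $X \in \ker \underline{P_0}$ and $Y \in \ker \underline{P_1}$, there are isomorphisms in $\cT$
$$X[-2] \simeq X\sh{n,0}, \qquad Y[-2] \simeq Y\sh{0,m}.$$
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $X$.
Apply $X \otimes -$ to the exact sequence
$$0 \longrightarrow \Bbbk\sh{n,0} \longrightarrow A_0\sh{1,0} \xrightarrow{\;d_0\;} A_0 \longrightarrow \Bbbk \longrightarrow 0.$$
With $F = X \otimes A_0$, the result is an exact sequence
$$0 \longrightarrow X\sh{n,0} \longrightarrow F\sh{1,0} \longrightarrow F \longrightarrow X \longrightarrow 0,$$
so we only need $F$ to be free over $A$.

Let $e_1, \dots, e_r$ be a homogeneous $A_1$-basis of $X$.
For $u \in X^{a,b}$, \eqref{leibniz} gives
$$d_1(u \otimes 1) = d_1 u \otimes 1, \qquad
d_0(u \otimes d_0^j) = d_0 u \otimes d_0^j + q_0^{-a}\, u \otimes d_0^{j+1}.$$
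By the first formula, the submodule generated by the $e_i \otimes 1$ contains $X \otimes 1$.
By the second, it then contains $X \otimes d_0$, $X \otimes d_0^2$, and so on.
Hence $F$ is generated by $r$ homogeneous elements.
As $\dim F = rmn = r \dim A$, they form an $A$-basis.
\end{proof}

\begin{theorem}\label{orthogonal}
If $X \in \ker \underline{P_0}$ and $Y \in \ker \underline{P_1}$, then
$$\Hom_\cT(X, Y) = 0 = \Hom_\cT(Y, X).$$
\end{theorem}

\begin{proof}
Both kernels are closed under degree shifts, so Lemma \ref{periodicity} can be iterated.
For every $t \geq 0$ we get
$$\Hom_\cT(X, Y) \simeq \Hom_\cT\big(X[-2t], Y[-2t]\big) \simeq \Hom_\cT\big(X\sh{tn,0}, Y\sh{0,tm}\big).$$
Since $X$ and $Y$ are finite-dimensional, for large $t$ there is no degree in which $X\sh{tn,0}$ and $Y\sh{0,tm}$ are both non-zero.
The last group is then zero.
The same argument applies to $\Hom_\cT(Y, X)$.
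\end{proof}

\begin{corollary}\label{thick}
The subcategory $\cS$ is a thick ideal.
Each of its objects is, as a module, the direct sum of an $A_1$-free module and an $A_0$-free module.
\end{corollary}

\begin{proof}
Like the two kernels, $\cS$ is closed under direct sums, under $[1]$ and $[-1]$, and under tensoring on either side.
Let $X, X' \in \ker \underline{P_0}$ and $Y, Y' \in \ker \underline{P_1}$.
By Theorem \ref{orthogonal}, a morphism $X \oplus Y \to X' \oplus Y'$ in $\cT$ has the form $f \oplus g$.
Its cone $C_f \oplus C_g$ lies in $\cS$.

Now let $Z$ be a direct summand of $X \oplus Y$ in $\cT$; every object of $\cS$ is of this kind.
There are module maps $i : Z \to X \oplus Y$ and $p : X \oplus Y \to Z$ such that $1_Z - pi$ factors through an $A$-free module $F$.
So the module $Z$ is a direct summand of $(X \oplus F) \oplus Y$.
By Krull--Schmidt, it is the direct sum of a summand of $X \oplus F$ and a summand of $Y$.
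These are free over $A_1$ and $A_0$ respectively, and in particular $Z \in \cS$.
\end{proof}

The proof also shows why the grading group matters.
If degrees are taken in $\Z/(n) \times \Z/(m)$, the shifts $\sh{n,0}$ and $\sh{0,m}$ are trivial and cannot separate two modules.
Orthogonality is indeed false in that setting, by the $15$-dimensional example in \cite[Section 3]{M1}.

\section{An Euler Characteristic}

Let $\Phi_{nm}$ be the cyclotomic polynomial of order $nm$, and put $R = \Z[q]\big/\big(\Phi_{nm}(q)\big)$.
Here $q$ is invertible, because $q^{nm} = 1$.
For a module $X$, define
$$\chi(X) = \sum_{a,b} \dim X^{a,b} \; q^{ma + nb} \in R.$$
This is additive on short exact sequences and multiplicative on tensor products, and $\chi(\Bbbk) = 1$.

\begin{proposition}\label{euler}
The map $\chi$ induces a surjective ring homomorphism
$$K_0(\cT/\cS) \longrightarrow R.$$
\end{proposition}

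\begin{proof}
The element $\chi(A_0)$ is represented by the polynomial
$$1 + q^m + \cdots + q^{(n-1)m} = \frac{q^{nm} - 1}{q^m - 1} = \Phi_n(q)\,\Phi_{nm}(q),$$
so $\chi(A_0) = 0$.
Symmetrically, $\chi(A_1) = 0$.
If $X$ is free over $A_i$, then $\chi(X)$ is a multiple of $\chi(A_i)$.
By Corollary \ref{thick}, $\chi$ thus vanishes on all objects of $\cS$, among them the $A$-free modules.
For every module map $f : X \to Y$, the formula $C_f = (Y \oplus F)/X$ now gives
\begin{equation}\label{cone}
\chi(C_f) = \chi(Y) - \chi(X).
\end{equation}

If $f$ becomes invertible in $\cT/\cS$, then $C_f \in \cS$, and so $\chi(X) = \chi(Y)$.
Any isomorphism of $\cT/\cS$ is a fraction $s^{-1}f$ of two such maps, so $\chi$ is constant on the isomorphism classes of $\cT/\cS$.
Every triangle of $\cT/\cS$ is isomorphic to one of the form $X \to Y \to C_f \to X[1]$, so by \eqref{cone} the map $\chi$ respects the relations of $K_0(\cT/\cS)$.

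Finally, $\chi(\Bbbk\sh{a,b}) = q^{ma+nb}$ runs through all powers of $q$, since $n$ and $m$ are coprime.
\end{proof}

\section{The Cyclotomic Ring}

\begin{theorem}[Main result; Mirmohades \cite{M1}]\label{main}
Let $n$ and $m$ be distinct primes.
The sum $\cS = \ker \underline{P_0} + \ker \underline{P_1}$ is a thick ideal of $\cT = H_n \! \otimes \! H_m \!-\!\underline{\mathrm{zmod}}$, and $\chi$ is a ring isomorphism
$$K_0\left(\cT\big/\cS\right) \simeq \Z[q]\big/\big(\Phi_{nm}(q)\big).$$
\end{theorem}

\begin{proof}
By Corollary \ref{thick} and Proposition \ref{euler}, only the injectivity of $\chi$ remains.
Put $K = K_0(\cT/\cS)$ and $r = (n-1)(m-1)$.

{\bf The first step} finds $r$ elements that span $K$.
The classes $x = [\Bbbk\sh{1,0}]$ and $y = [\Bbbk\sh{0,1}]$ are commuting units, with $x^a y^b = [\Bbbk\sh{a,b}]$.
These monomials span $K$, because every module has a composition series.
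The modules $A_0$ and $A_1$ lie in $\cS$, so
$$1 + x + \cdots + x^{n-1} = [A_0] = 0, \qquad 1 + y + \cdots + y^{m-1} = [A_1] = 0.$$
It follows that $x^n = y^m = 1$, and that $K$ is spanned by the $r$ monomials $x^a y^b$ with $0 \leq a \leq n-2$ and $0 \leq b \leq m-2$.

{\bf The second step} compares ranks.
The polynomial $\Phi_{nm}$ is monic of degree $r$, so we have surjections of abelian groups
$$\Z^r \longrightarrow K \xrightarrow{\;\chi\;} R \simeq \Z^r.$$
A surjective endomorphism of $\Z^r$ is injective.
Hence both maps are bijective.
\end{proof}

The statement in \cite{M1} takes both primes to be odd.
The proof above makes no use of this assumption.

\end{document}
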